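\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\def\l{\langle}\def\r{\rangle}
\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\BB{\mathcal B}\def\GG{\mathcal G}
\def\A{\mathrm A}\def\Sy{\mathrm S}\def\D{\mathrm D}\def\M{\mathrm M}
\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\AGL{\mathrm{AGL}}\def\PSU{\mathrm{PSU}}\def\PSp{\mathrm{PSp}}\def\Sp{\mathrm{Sp}}
\def\PGaL{\mathrm{P\Gamma L}}\def\POm{\mathrm{P\Omega}}\def\PG{\mathrm{PG}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}\def\soc{\mathrm{soc}}
\def\Ome{\mathit\Omega}\def\Ga{\mathit\Gamma}\def\a{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Semiregular dihedral subgroups]
{Quasiprimitive groups with a large semiregular dihedral subgroup, and arc-transitive multi-dihedrants}
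\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasiprimitive permutation groups that contain a semiregular dihedral subgroup $H$ with any number $k$ of orbits, provided that $|H|>4k(k-1)$. This extends the classifications known for $k=1$ and $k=2$. For $k\ge3$ the socle is an alternating group, $\PSL_2(q)$ or $\POm_6^-(q)$, in an explicit action. The last family first appears at $k=6$. For infinitely many $k$ the conclusion fails when $|H|=4k(k-1)$. As an application, we describe the corresponding vertex-quasiprimitive arc-transitive graphs.
\end{abstract}

\maketitle

\noindent{\footnotesize\textsc{Keywords.} quasiprimitive group, semiregular subgroup, dihedral group, arc-transitive graph}

\section{Introduction}

All groups and graphs are finite. A permutation group is \emph{semiregular} if only its identity fixes a point. We call it \emph{$k$-regular} if it is semiregular with $k$ orbits, so that $k=1$ and $k=2$ give the regular and the biregular groups. A permutation group is \emph{quasiprimitive} if all its minimal normal subgroups are transitive, as happens in a primitive group. We write $\D_{2n}$ for the dihedral group of order $2n$, where $n\ge2$.

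Wielandt \cite{W} showed that a regular dihedral subgroup forces a primitive group to be $2$-transitive. Quasiprimitive groups with such a subgroup were listed by Li \cite{Li} and by Song, Li and Zhang \cite{SLZ}, and those with a transitive metacyclic subgroup by Li, Pan and Xia \cite{LPX}. For intransitive subgroups, M\"uller \cite{Mu} treated primitive groups having an element with two cycles, and Guest, Morris, Praeger and Spiga \cite{GMPS16} allowed up to four cycles. From these results Pan, Yin and Zhou \cite[Theorem 1.1]{PYZ} obtained the quasiprimitive groups with a biregular dihedral subgroup. Their theorem is the closest predecessor of ours. Since a generating rotation of a $k$-regular dihedral group has $2k$ cycles, their method stops at $k=2$.

Here we treat all $k$ at once. Two families of actions are needed. Let $q$ be an odd prime power, let $s$ divide $(q-1)/2$, and let $S$ be the subgroup of index $s$ in $\FF_q^*$. Let $\Ome_2(q,s)$ be the set of $S$-orbits on the nonzero vectors of $\FF_q^2$. Let $\Ome_6(q,s)$ be the set of $S$-orbits on the nonzero singular vectors of an elliptic quadratic form on $\FF_q^6$. As $-1\in S$, the groups $\PSL_2(q)$ and $\POm_6^-(q)\cong\PSU_4(q)$ act transitively on these sets, with degrees $s(q+1)$ and $s(q+1)(q^3+1)$.

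\begin{theorem}\label{T1}
Let $G$ be a quasiprimitive group on $\Ome$ with a $k$-regular subgroup $H\cong\D_{2n}$, and let $\a\in\Ome$. Suppose that $k\le2$ or $|H|>4k(k-1)$. Then one of the following holds.
\begin{itemize}
\item[(1)] $G$ is $\A_{2nk}$ or $\Sy_{2nk}$, acting naturally.
\item[(2)] $\soc(G)=\PSL_2(q)$ acts as on $\Ome_2(q,s)$, with $q\ge5$ odd, $H\le\D_{2(q+1)}<\PGL_2(q)$ and $|H|$ dividing $q+1$. Moreover, either
\begin{itemize}
\item[(i)] $(q-1)/(2s)$ is odd and $H\le\soc(G)$; or
\item[(ii)] $q\equiv1\pmod4$, $s$ is odd and $H\not\le\soc(G)$.
\end{itemize}
\item[(3)] $\soc(G)=\POm_6^-(q)$ acts as on $\Ome_6(q,s)$, with $q\ge5$ odd, $|H|$ divides $q^3+1$, and the rotations of $H$ form an irreducible subgroup of $\PGL_6(q)$.
\item[(4)] $k=1$ and $(G,|\Ome|)=(\AGL_3(2),8)$, $(\M_{12},12)$, $(\M_{22}.2,22)$ or $(\M_{24},24)$.
\item[(5)] $k=2$ and one of the following holds:
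\begin{itemize}
\item[(i)] $G$ is one of the affine groups $\AGL_1(8)$, $\mathrm{A\Gamma L}_1(8)$, $\AGL_3(2)$, $\ZZ_2^4{:}\mathrm{SO}_4^{\pm}(2)$, $\ZZ_2^4{:}\Sy_6$, $\AGL_4(2)$, $\AGL_5(2)$;
\item[(ii)] $(G,|\Ome|)=(\M_{12},12)$ or $(\M_{24},24)$;
\item[(iii)] $|\Ome|=20$ and $(G,G_\a)=(\A_5,\ZZ_3)$, $(\Sy_5,\Sy_3)$ or $(\Sy_5,\ZZ_6)$.
\end{itemize}
\end{itemize}
The bound is sharp: for each prime power $q\equiv3\pmod4$ with $q\ge7$, some quasiprimitive group with socle $\PSL_2(q)^2$ has a $k$-regular dihedral subgroup of order $4k(k-1)$, where $k=(q+1)/2$.
\end{theorem}

For $k=2$ this is the theorem of Pan, Yin and Zhou. For each $k\ge3$ it settles all degrees above $4k^2(k-1)$; we make no claim about smaller degrees. Every pair $(q,s)$ permitted in (2) or (3) gives a group with a semiregular $\D_{q+1}$ or $\D_{q^3+1}$, respectively (Section 4). Family (3) has no counterpart for $k\le2$. For $s=1$ it consists of primitive groups of rank $3$, in which $|H|$ can be as large as $(k-1)^3+1$.

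Our lists differ from the earlier ones in two details. The stabilizer $\Sy_3$ in (5)(iii) is printed as $\ZZ_3$ in \cite[Theorem 1.1]{PYZ}. Also, the list for $k=1$ recalled in \cite[Theorem 2.2]{PYZ} includes affine groups of degree $16$, but Lemma \ref{affine} shows that $\AGL_4(2)$ has no regular $\D_{16}$. (See \cite{BF} for regular dihedral subgroups of holomorphs in general.)

The proof uses the classification of finite simple groups. We borrow the comparison of element orders with permutation degrees from \cite{GMPS15}, the passage to a maximal block system from \cite{DGJ,PYZ}, and the use of Singer normalizers from \cite{PYZ}. For $k=2$ we quote \cite{PYZ} only in degrees $8$, $12$ and $16$.

We now turn to graphs. A graph $\Ga$ is \emph{$G$-arc-transitive} if $G\le\Aut\Ga$ is transitive on the ordered pairs of adjacent vertices. It is a \emph{$k$-dihedrant} if it has a $k$-regular dihedral group of automorphisms. The vertex-quasiprimitive arc-transitive $2$-dihedrants were found in \cite[Lemma 5.1]{PYZ}. Our second theorem deals with larger $k$. The graphs in it are defined in Example \ref{graphs}.

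\begin{theorem}\label{T2}
Let $\Ga$ be a connected $G$-arc-transitive graph. Suppose that $G$ is quasiprimitive on the vertices and has a $k$-regular dihedral subgroup of order greater than $4k(k-1)$, where $k\ge3$. Then $\Ga$ is a complete graph, a graph $\GG_2(q,s,\Lambda)$ or a graph $\GG_6(q,s,\Lambda)$.
\end{theorem}

\section{Preliminaries}

For a positive integer $x$, let $\kappa(x)$ be the largest integer $\kappa$ with $2\kappa(\kappa-1)<x$, and put
\[
f(x)=2x\kappa(x),\qquad F(x)=x(1+\sqrt{2x}).
\]
Both functions increase, and $f(x)<F(x)$. Note that $\kappa(x)$ first takes the values $2,3,4,5,6,7,8$ at $x=5,13,25,41,61,85,113$.

\subsection{Results on simple groups}

For a nonabelian simple group $T$, let $\mu=\mu(T)$ be the largest order of an element of $\Aut(T)$, and let $m(T)$ be the least index of a proper subgroup of $T$. The values of $m(T)$ for groups of Lie type are in \cite[Table 4]{GMPS15}. Facts about individual small groups are taken from \cite{Atlas}.

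\begin{theorem}[{\cite[Theorems 1.2 and 2.16]{GMPS15}}]\label{meo}
\leavevmode
\begin{itemize}
\item[(a)] $\mu(\PSL_d(q))=(q^d-1)/(q-1)$, except that $\mu(\PSL_2(4))=6$ and $\mu(\PSL_3(2))=8$.
\item[(b)] For $d\ge3$, $\mu(\PSU_d(q))$ is at most $2^{d-1}+8$ if $q=2$. If $q>2$, it is at most $q^{d-1}+q$ for odd $d$, and at most $q^{d-1}+1$ for even $d$.
\item[(c)] If $T\not\cong\A_6$ is $\PSp_{2r}(q)$, $\Omega_{2r+1}(q)$ or $\POm^\pm_{2r}(q)$, with $r\ge2,3,4$ respectively, then $\mu\le q^{r+1}/(q-1)$.
\item[(d)] $\mu<m(T)/4$ unless $T$ is alternating, linear, a Mathieu group, $\mathrm{HS}$, $\PSU_3(3)$, $\PSU_3(5)$, $\PSU_4(3)$, $\PSp_4(3)$, $\Sp_6(2)$ or $\Sp_8(2)$.
\end{itemize}
\end{theorem}

Let $g(u)$ be the largest element order in $\Sy_u$. Then $g(u)\le3^{u/3}$, and
\[
g(7),\dots,g(19)=12,15,20,30,30,60,60,84,105,140,210,210,420.
\]

\begin{theorem}[{\cite[Theorem 5.2A]{DM}}]\label{DM}
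Let $u\ge7$, and let $R<\A_u$ have index $m<\binom u{\lfloor u/2\rfloor}$. Then either $\A_{u-t}\le R\le\Sy_{u-t}\times\Sy_t$ with $1\le t<u/2$, or $R$ is the stabilizer of a partition into two halves, or $(u,m)=(7,15)$ or $(8,15)$, or $(u,m)=(9,120)$ and $R=\PGaL_2(8)$.
\end{theorem}

A rough bound suffices for the exceptional groups.

\begin{lemma}\label{rough}
Let $T$ be of Lie type over $\FF_q$, not a Suzuki or Ree group, and let $\ell$ be the rank of the ambient algebraic group. Then inner-diagonal automorphisms of $T$ have order at most $2(q+1)^\ell$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic, and let $y$ and $z$ be the semisimple and unipotent parts of such an element. Let $C$ be the connected centralizer of $y$ in the adjoint algebraic group, and let $C'$ have rank $j$. Then $z\in C'$. The $|Z(C')|$-th power of $y$ is a rational point of the torus $Z(C)^\circ$, so has order at most $(q+1)^{\ell-j}$.

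A simple factor of $C'$ of rank $i$ has centre of order at most $i+1\le(p+1)^i$. Its unipotent elements have order at most the least power $e$ of $p$ that is not less than its Coxeter number \cite{Te}. For each Dynkin type, $e$ times the order of the centre is at most $2(p+1)^i$. Applying this to a factor with $e$ largest gives $|Z(C')|\,|z|\le2(p+1)^j$, and the lemma follows.
\end{proof}

For the remaining types, ${}^2F_4(q)<F_4(q)$, and the largest element orders in ${}^2B_2(q)$ and ${}^2G_2(q)$ are $q+\sqrt{2q}+1$ and $q+\sqrt{3q}+1$.

\begin{proposition}\label{list}
Let $G$ be an almost simple primitive group of degree $m\le f(\mu(T))$, where $T=\soc(G)$ is sporadic or classical, and is not isomorphic to an alternating group or to any $\PSL_2(q)$. Up to isomorphism, either $(T,m)$ is in Table~$\ref{tab}$, or the action is one of the following:
\begin{itemize}
\item[(A)] $\PSL_d(q)$ or $\PSp_4(q)$ on the points of the projective space;
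\item[(B)] $\POm^\pm_6(q)$ or $\POm_8^\pm(q)$, with $q\ge3$, on singular points;
\item[(C)] $\PSL_3(q)$ on flags, $\PSL_5(q)$ or $\PSL_6(2)$ on lines, $\PSU_3(q)$ on isotropic points, or $\Omega_5(q)$ on singular points;
\item[(D)] $\M_{11}$, $\M_{12}$, $\M_{22}$, $\M_{23}$ or $\M_{24}$ acting naturally, $\M_{11}$ of degree $12$, or $\M_{22}$ of degree $77$.
\end{itemize}
In case {\rm(C)}, and in case {\rm(B)} with dimension $8$, we have $f(\mu(T))<2m$.
\end{proposition}

In Table \ref{tab}, $\mu_0$ is an upper bound for $\mu(T)$. For later use, the last column gives all $n\le\mu_0$ such that $m$ divides $2nk$ for some $k\le\kappa(n)$.

\begin{table}[ht]
\caption{Further primitive actions of small degree}\label{tab}
\small
$\begin{array}{lrrll}
\hline
T&\mu_0&f(\mu_0)&m&n\\ \hline
\mathrm J_2&24&144&100&\text{none}\\
\mathrm{HS}&30&240&100,176&25\\
\PSL_3(4)&21&126&56,120&14,20\\
\PSL_4(3)&40&320&117&39\\
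\PSL_4(4)&85&1190&1008&84\\
\PSL_4(5)&156&2808&1550&155\\
\PSL_4(7)&400&11200&8379&\text{none}\\
\PSL_4(9)&820&32800&29484&819\\
\PSU_3(3)&12&48&36&9\\
\PSU_3(5)&30&240&50,175&25\\
\PSU_4(2)&12&48&27,36,45&9\\
\PSU_4(3)&28&224&126,162&21,27\\
\PSU_4(5)&126&2016&1575&\text{none}\\
\PSU_4(7)&344&8944&8428&\text{none}\\
\Sp_4(4)&21&126&120&20\\
\Sp_6(2)&15&90&28,36,63&7,9,14\\
\Sp_8(2),\ \Omega_8^\pm(2)&32&256&119,120,135,136,255&20,30\\
\Sp_{10}(2),\ \Omega_{10}^\pm(2)&64&768&495,496,527,528&62\\
\Sp_{12}(2),\ \Omega_{12}^\pm(2)&128&2048&2015,2016&126\\
\POm_8^\pm(3)&121&1936&1080,1107&90,108\\ \hline
\end{array}$
\end{table}

\begin{proof}
By Theorem \ref{meo} and \cite{Atlas}, the inequality $m(T)\le f(\mu)$ leaves only the groups in (D) and Table \ref{tab}, and the families $\PSL_d(q)$, $\PSU_3(q)$, $\PSU_4(q)$, $\PSp_4(q)$ and $\POm_8^\pm(q)$. We compare $f(\mu)$ with the indices of the maximal subgroups of $G$. These are listed in \cite{Atlas} and, for dimension at most $12$, in \cite[Chapter 8]{BHR}. For $\PSL_d(q)$ with $d\ge13$, the irreducible ones have index greater than $q^{2d}>f(\mu)$, by \cite[Chapter 4 and Theorem 5.2.4]{KL}.

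In the five families, the degrees to be tested besides those in (A)--(C) are:
\begin{itemize}
\item $\mu(q^{d-1}-1)/(q^2-1)$ and $\mu(q^{d-1}-1)/(q-1)$, for $\PSL_d(q)$ on lines and on incident point-hyperplane pairs;
\item $q^{r-1}(q^r\mp1)/(2,q-1)$, for $\POm_{2r}^\pm(q)$ on an orbit of nonsingular points, $r=3,4$;
\item $q^2(q^2\pm1)/2$ for $\PSp_4(q)$, and $q^2(q^2-q+1)$ for $\PSU_3(q)$;
\item the remaining degrees in \cite{Atlas} for $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_3(5)$, $\PSU_4(2)$ and $\PSU_4(3)$.
\end{itemize}
All other maximal subgroups have index greater than $f(\mu)$. Substitution gives the stated list and the final inequality.
\end{proof}

\begin{lemma}\label{large}
Let $T$ be a nonabelian simple group.
\begin{itemize}
\item[(a)] If $T$ is not isomorphic to any $\PSL_2(q)$, then $|T|>f(\mu^2)$.
\item[(b)] Let $X$ be an almost simple group of degree $m$ with transitive socle $T$. Let $R$ be a point stabilizer in $T$, and let $\rho$ be the largest element order in $X$. If $m<\sqrt2\rho$, then one of the following holds:
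\begin{itemize}
\item[(i)] $T=\A_u$ and $\A_{u-t}\le R\le\Sy_{u-t}\times\Sy_t$, where $t=1$ and $u\ge7$, or $2\le t<u/2$ and $u\ge12$;
\item[(ii)] $T\cong\PSL_d(q)$, acting on projective points;
\item[(iii)] $(T,m)=(\A_6,6)$, $(\A_7,15)$, $(\PSL_2(11),11)$, $(\M_{11},11)$, $(\M_{11},12)$, $(\M_{12},12)$, $(\M_{23},23)$ or $(\M_{24},24)$.
\end{itemize}
In particular, $\rho\le m+1$ unless {\rm(i)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by comparing the bounds above with the order formulae. For exceptional groups we multiply the bound on element orders in $T$ by $|\Out(T)|$, except that we use $\mu({}^2B_2(8))=15$ and $\mu({}^2F_4(2)')=20$. The closest case is $\A_7$, where $f(144)=2304<2520$.

For (b), if $T=\A_u$ with $u\ge7$, then $m<\sqrt2g(u)<\frac12\binom u{\lfloor u/2\rfloor}$ and Theorem \ref{DM} applies. Here $\binom u2<\sqrt2g(u)$ forces $u\ge12$. For other $T$, use Theorem \ref{meo}(d), Proposition \ref{list} and Dickson's list of the subgroups of $\PSL_2(q)$ \cite[II.8.27]{Hu}.
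\end{proof}

\subsection{Three technical lemmas}

\begin{lemma}\label{block}
Let $C$ be semiregular on $\Ome$, and let $C$ preserve a partition into $m$ blocks of size $s$. If $C$ has an orbit of length $t$ on the blocks, then $|C|$ divides $st$, and so $|\Ome|/|C|\ge m/t$.
\end{lemma}

\begin{proof}
The stabilizer of a block in that orbit has order $|C|/t$ and is semiregular on the block.
\end{proof}

\begin{lemma}\label{cycles}
Let $x\in\Sy_u$, and let $e,w$ be positive integers. Suppose that, for each prime power $p^i$ exactly dividing $e$, at least $w$ points lie in cycles of $x$ of length divisible by $p^i$. Then $e\le u^{u/w}$.
\end{lemma}

\begin{proof}
Multiply, over all $u$ points, the length of the cycle through the point. The product is at most $u^u$ and is divisible by $e^w$.
\end{proof}

From now on $H=\l a,b\r\cong\D_{2n}$, with $|a|=n$, $|b|=2$ and $a^b=a^{-1}$. The elements $a^ib$ are called \emph{reflections}.

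Let $d$ be even and $Q=q^{d/2}$, and view $\FF_{Q^2}$ as a $d$-dimensional space over $\FF_q$. The maps $x\mapsto\lambda x$ and $x\mapsto\lambda x^Q$ with $\lambda^{Q+1}\in\FF_q^*$ induce a subgroup $D\cong\D_{2(Q+1)}$ of $\PGL_d(q)$. The square of $x\mapsto\lambda x^Q$ is the scalar $\lambda^{Q+1}$, and we call this reflection \emph{split} if that scalar is a square in $\FF_q$. The split reflection $x\mapsto x^Q$ fixes a projective point, while non-split reflections fix none. If $q$ is odd, a split reflection lifts to an involution with two eigenspaces of dimension $d/2$. In that case the reflections of a subgroup $H\le D$, with $a$ a rotation of $D$, are all of one kind if and only if $2n$ divides $Q+1$.

\begin{lemma}\label{linear}
Let $H\le\PGaL_d(q)$ and $Q=q^{d/2}$. Put $a_1=a$ if $a\in\PGL_d(q)$, and $a_1=a^2$ otherwise. Then $a_1\in\PGL_d(q)$, and the following hold.
\begin{itemize}
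\item[(a)] If $a\ne a_1$, then $q$ is a square and $n\le2(Q-1)/(\sqrt q-1)$.
\item[(b)] If $a_1$ is irreducible and $|a_1|>2$, then $a=a_1$, $Q$ is an integer, $n$ divides $Q+1$, and $\l a\r$ is semiregular on projective points. If also $d$ is even, then $H\le D$ up to conjugacy.
\item[(c)] An element of $\PGL_2(q)$ inverted by an involution of $\PGaL_2(q)\setminus\PGL_2(q)$ has order at most $\sqrt q+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\PGaL_d(q)/\PGL_d(q)$ is abelian and $a^2\in H'$, we have $a_1\in\PGL_d(q)$.

(a) The field automorphism associated with $a$ has order $2$, so $q=q_0^2$. Let $A$ be the square of a semilinear lift of $a$. As $A$ commutes with this lift, its minimal polynomial has coefficients in $\FF_{q_0}$. Hence $|\FF_{q_0}[A]|\le Q$, and $|a^2|\le(Q-1)/(q_0-1)$.

(b) Let $A$ lift $a_1$. Then $E=\FF_q[A]$ is a field of order $q^d$, which we identify with the vector space. The preimage of $H$ normalizes $E$, so acts $E$-semilinearly. Neither $b$ nor $ab$ centralizes $a_1$, so both induce the unique automorphism $x\mapsto x^Q$ of $E$ of order $2$. Thus both have the form $x\mapsto\lambda x^Q$, and $\lambda^{Q+1}\in\FF_q^*$ since they are involutions. So $a$ has the form $x\mapsto\lambda x$ with $\lambda^{Q+1}\in\FF_q^*$, and (b) follows.

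(c) Let $q=q_0^2$, and let $\lambda$ be the ratio of the eigenvalues of the element. The invariant $\mathrm{tr}^2/\det=\lambda+\lambda^{-1}+2$ is unchanged by inversion, so lies in $\FF_{q_0}$. Hence $\lambda^{q_0}=\lambda^{\pm1}$, and the order divides $q_0-1$, $q_0+1$ or the characteristic.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $N=|\Ome|=2nk$. If $k=2$ and $n\le4$, then $N\in\{8,12,16\}$, and the groups of these degrees in \cite[Theorem 1.1]{PYZ} all appear in (1), (2) or (5). So we assume throughout this section that $n>2k(k-1)$. Then
\begin{equation}\label{star}
(2k-1)^2<2n,\qquad N\le f(n)<F(n),\qquad N<2n^{3/2}.
\end{equation}

By Praeger's theorem \cite{Pr}, either $G$ is affine, or $G$ is almost simple, or $M=\soc(G)=T^\ell$ with $T$ nonabelian simple and $\ell\ge2$. In the last case $G\le\Aut(T)\wr\Sy_\ell$, and one of the following holds.
\begin{itemize}
\item[(I)] $M_\a$ is trivial or is a product of full diagonal subgroups on disjoint sets of factors, and $N=|T|^j$ with $\ell/2\le j\le\ell$.
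\item[(II)] $G\le X\wr\Sy_\ell$ acts in product action on a block system $\Delta^\ell$, where $X$ is almost simple and its socle $T$ is transitive on $\Delta$. If $R$ is a point stabilizer in $T$, then $M_\a$ is a subdirect subgroup of $R^\ell$ for suitable $\a$, and $G_\a$ is transitive on the $\ell$ factors.
\end{itemize}

\begin{lemma}\label{affine}
If $G$ is affine, then $(G,k)=(\A_4,1)$, $(\Sy_4,1)$, $(\AGL_3(2),1)$ or $(\AGL_5(2),2)$.
\end{lemma}

\begin{proof}
As $N$ is even, $N=2^d$. Then $a$ is a unipotent element of $\GL_{d+1}(2)$, so $n\le2d$. By \eqref{star}, $d\le6$. Hence $n\le8$ and $(d,n,k)=(2,2,1)$, $(3,4,1)$, $(4,8,1)$ or $(5,8,2)$. For $d=3,5$ the proper irreducible subgroups of $\GL_d(2)$ have odd order, so $G=\AGL_d(2)$.

Let $d=4$. If $x\mapsto xy+v$ is an involution without fixed points, then $v$ lies in the kernel but not in the image of $y-1$. Since $(y-1)^2=0$, the rank of $y-1$ is at most $1$. Now $a\colon x\mapsto xz+w$ is a product of two such involutions, so the nilpotent map $z-1$ has rank at most $2$. Thus $(z-1)^3=0$, and $a^4\colon x\mapsto xz^4+w(z-1)^3$ is trivial. This contradicts $n=8$.
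\end{proof}

In cases (I) and (II), let the image of $a$ in $\Sy_\ell$ have order $c$ and cycle lengths $c_1,\dots,c_r$. The coordinates of $a^c$ along each cycle are conjugate. So if $\rho$ bounds the element orders in $\Aut(T)$, or in $X$ in case (II), then
\begin{equation}\label{wreath}
n=c|a^c|\le c\rho^r\le\rho^\ell .
\end{equation}
Suppose that $a^c$ acts coordinatewise on a block system $\Delta^j$ with blocks of size $s$. Then
\begin{equation}\label{divides}
|a^c|\ \text{ divides }\ s|\Delta| .
\end{equation}
Indeed, a Sylow subgroup of $\l a^c\r$ has, in each coordinate, an orbit of length dividing $|\Delta|$. Being cyclic, it has such an orbit on $\Delta^j$, and Lemma \ref{block} applies.

\begin{lemma}\label{diagonal}
Case {\rm(I)} does not occur.
\end{lemma}

\begin{proof}
Here $G\cap\Aut(T)^\ell$ acts coordinatewise on $\Ome=T^j$. (On the cosets of a diagonal subgroup the action is $t_i\mapsto x_1^{-1}t_ix_i$.) So $n$ divides $c|T|$ by \eqref{divides}. Since $c^3\le3^\ell\le9^j$, \eqref{star} gives $|T|^{2j-3}<4\cdot9^j$, and so $j\le2$.

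If $j=2$, then $c\le4$ and $(|T|/4-1)^2<8|T|$, so $T=\A_5$ and $N=3600$. Then $n$ divides both $60c$ and $1800$, so $n\le180$. But $f(180)=3240<N$.

Thus $j=1$, $\ell=2$ and $N=|T|$. By \eqref{wreath} and Lemma \ref{large}(a), $T=\PSL_2(q)$, and we may take $q\ge5$, so that $\mu=q+1$. As $f(2q+2)<|T|$, it suffices to prove $n\le2(q+1)$. This is clear if $c=2$, so let $a=(x_1,x_2)$. If $b$ swaps the factors, then $|x_1|=|x_2|=n$ and we are done.

Otherwise each reflection is a pair $(y_1,y_2)$ with $y_1T=y_2T$, acting by $t\mapsto y_1^{-1}ty_2$. It has no fixed point, so $y_1$ and $y_2$ are not $T$-conjugate. If some $y_i=1$, then $x_i^2=1$ and $n\le2\mu$. If this never happens, all the $y_i$ lie outside $\PGL_2(q)$, since each coset of $T$ in $\PGL_2(q)$ contains just one $T$-class of involutions. Then $x_1,x_2\in\PGL_2(q)$, and Lemma \ref{linear}(c) gives $n\le(\sqrt q+1)^2\le2(q+1)$.
\end{proof}

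\begin{lemma}\label{product}
Case {\rm(II)} does not occur.
\end{lemma}

\begin{proof}
Let $m=|\Delta|\ge5$ and $s=|R^\ell:M_\a|$, so that $N=sm^\ell$. Let $\rho$ be the largest element order in $X$. By \eqref{divides}, $2k\ge m^{\ell-1}/c$. We first claim that
\begin{equation}\label{base}
|a^c|\le(m+1)^r,
\end{equation}
and that $|a^c|<m^2/2$ if $r=2$ and Lemma \ref{large}(b)(i) holds.

By \eqref{wreath}, we may assume that Lemma \ref{large}(b)(i) holds. Let $Y=\A_{u-t}$. Since $Y$ is not a section of $\Sy_t$, the group $M_\a\cap Y^\ell$ is subdirect in $Y^\ell$, and so is a product of diagonal subgroups. These all involve the same number of factors, by the transitivity of $G_\a$. Hence either $Y^\ell\le M_\a$ or $s\ge|Y|^{\ell/2}$. For the values of $u$ and $t$ concerned we have $u!/t!\ge3^u$, so
\[
m^2|Y|\ge m\,u!/(2\,t!)>2\cdot 3^u\ge2\rho^3 .
\]
The second alternative would thus give $N>2\rho^{3\ell/2}\ge2n^{3/2}$. Therefore $Y^\ell\le M_\a$.

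If $t=1$, then $s=1$ and $|a^c|\le m$ by \eqref{divides}. Let $t\ge2$ and $y=a^{2c}\in M$. An element of prime order $p$ in $\l y\r$ is not conjugate into $Y^\ell$, so one of its coordinates moves more than $u-t$ points. Assign $p$ to the cycle containing that coordinate. By Lemma \ref{cycles}, $|y|$ is then a product of $r$ numbers, each at most $u^{u/(u-t+1)}$. This bound is less than $2u$ if $t\le3$, and is always less than $u^2$. As $u\ge12$, it is less than $\frac12\binom ut\le m/2$. So $|a^c|<2(m/2)^r$, and the claim is proved.

\smallskip\noindent{\bf Case 1.} Suppose that $\ell\ge3$.

For $m\ge5$ we have $c_i^3(m+1)\le(m+2)^{c_i}$. So \eqref{star} and \eqref{base} give
\[
m^{2\ell-2}\le4k^2c^2<4c^3(m+1)^r\le4(m+2)^\ell,
\]
whence $\ell=3$. Then $(c,r)=(1,3)$, $(2,2)$ or $(3,1)$, and \eqref{star} requires $(\lceil m^2/c\rceil-1)^2<2c(m+1)^r$. In each case this fails for all $m\ge5$.

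\smallskip\noindent{\bf Case 2.} Suppose that $\ell=2$ and $c=2$.

One of $b$, $ab$ swaps the factors. Such an involution fixes a point of $\Delta^2$, so $s\ge2$. As $n\le2(m+1)$, we get $2k\ge m$. Then $(m-1)^2<4(m+1)$, so $m\le6$. Now $\rho\le6$ and $n\le12$, while $k\ge3$, a contradiction.

\smallskip\noindent{\bf Case 3.} Suppose that $\ell=2$ and $c=1$.

Here $n$ divides $ms$, and $2k=m(ms/n)$. Since $(2m-1)^2>2(m+1)^2\ge2n$, we must have $n=ms$ and $m=2k$. Now $n>2k(k-1)$ and \eqref{base} yield
\[
m/2\le s\le m+2 .
\]
In particular $n\ge m^2/2$, which excludes Lemma \ref{large}(b)(i). As $n$ is the least common multiple of two element orders of $X$, we have $n<\rho^2$. So $m<\sqrt2\rho$, and Lemma \ref{large}(b)(ii) or (iii) holds with $m$ even.

By Goursat's lemma, $R$ has a quotient of order $s$. In (iii), $R$ is simple of order greater than $m+2$, which is impossible. In (ii), $q$ is odd and $d$ is even. A quotient of $R$ then has order at most $(q-1)/2$ or at least $q(q-1)/2$ if $d=2$. It has order at most $q-1$ or at least $|\PSL_{d-1}(q)|$ if $d\ge4$. None of these orders lies between $m/2$ and $m+2$.
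\end{proof}

For the rest of the section $G$ is almost simple with socle $T$, so that $N=|T:T_\a|\le f(\mu)$. When a block system $\BB$ is given, we put $m=|\BB|$, let $B$ be the block containing $\a$, and put $s=|B|=|T_B:T_\a|$. The next two lemmas produce families (2) and (3).

\begin{lemma}\label{points}
Let $T=\PSL_d(q)$ with $(d,q)\ne(2,4),(3,2),(4,2)$, or let $T=\PSp_4(q)$ with $q\ge3$ and $d=4$. If $G$ acts on $\BB$ as on the points of $\PG(d-1,q)$, then part $(2)$ of Theorem~$\ref{T1}$ holds.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{linear}. Note that $n\le m=(q^d-1)/(q-1)$.

Suppose first that $a_1$ is reducible. A matrix is similar to its transpose, so $a_1$ fixes a nonzero subspace of dimension $e\le d/2$. By Lemma \ref{block},
\[
N/|a_1|\ge(q^d-1)/(q^e-1)\ge Q+1 .
\]
If $a=a_1$, then $2n>q^d$ by \eqref{star}, so $q=2$ and $d\ge5$. As $N$ is even, $T_\a$ is a proper subgroup of $T_B=\ZZ_2^{d-1}{:}\SL_{d-1}(2)$. Hence $m(\SL_{d-1}(2))\le s\le2\kappa(2^d-1)$. This forces $d=5$, $s=8$ and $n=31$, and then $a$ is irreducible after all.

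If $a\ne a_1$, then $2k\ge(Q+1)/2$, and Lemma \ref{linear}(a) with \eqref{star} gives $(Q-1)(\sqrt q-1)<16$. So $q=4$, $d\in\{3,4\}$ and $n\le30$. The displayed bound now gives $2k\ge17/2$, so $k\ge5>\kappa(30)$, a contradiction.

Thus $a_1$ is irreducible. If $|a_1|\le2$, then $n\le4$ and $N\le8$. Then $q\in\{5,7\}$, so $a=a_1$ and $N=4$, which is absurd. Hence Lemma \ref{linear}(b) applies, and $n$ divides both $Q+1$ and $m$.

If $d$ is odd, then $q=q_0^2$ and $m=\frac{Q+1}{q_0+1}\cdot\frac{Q-1}{q_0-1}$. The second factor is odd, so is coprime to $Q+1$. Thus $n$ divides the first factor and $2k>n$, contrary to \eqref{star}. So $d$ is even and $H\le D$. We have
\[
2k=s\cdot\frac{Q+1}n\cdot\frac{Q-1}{q-1}.
\]
The first two factors are not both $1$, since $D$ is not semiregular on points. If $d\ge4$, it follows that $k\ge\sqrt Q+1$, and then $2k(k-1)>n$. Hence $d=2$.

Now $T_B=U{:}C$ is a Frobenius group, with $|U|=q$ a power of a prime $p$ and $|C|=(q-1)/(2,q-1)$. Suppose that $U_0=U\cap T_\a\ne U$. Then $|T_\a:U_0|$ divides $|U:U_0|-1$, so $s>|C|$, and also $s\ge p$. This contradicts $s\le2\kappa(q+1)$. So $U\le T_\a$ and $s$ divides $|C|$. As $N$ is even, $q$ is odd, and $T$ acts as on $\Ome_2(q,s)$.

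The split reflections of $D$ lie in $T$ exactly when $q\equiv1\pmod4$, and the non-split ones exactly when $q\equiv3\pmod4$. If $s$ is odd, no reflection of $H$ fixes a block, by Lemma \ref{block}. So all of them are non-split and $2n$ divides $q+1$. Then (2)(i) holds if $q\equiv3\pmod4$, and (2)(ii) holds otherwise.

Let $s$ be even, so that $q\equiv1\pmod4$. Suppose that $G$ contains $L=\PGL_2(q)$. Then $L_B/U$ is cyclic and $|L_B:L_\a|=s$, so $L_\a\le T$, contrary to the transitivity of $T$. Hence $H\le T$, and $2n$ divides $q+1$. As $T$ has one class of involutions, $|T_\a|$ is odd, and (2)(i) holds.
\end{proof}

\begin{lemma}\label{quadric}
Let $T=\POm^\varepsilon_{2r}(q)$ with $r\in\{3,4\}$ and $q\ge3$. If $G$ acts on $\BB$ as on the singular points, then part $(3)$ of Theorem~$\ref{T1}$ holds.
\end{lemma}

\begin{proof}
Let $V$ be the natural module, let $B$ correspond to $\l v\r$, and let $R\le T_B$ be the image of the stabilizer of $v$ in $\Omega^\varepsilon_{2r}(q)$. We first show that $R\le T_\a$. If $r=4$, then $s=1$ by Proposition \ref{list}.

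If $r=3$, then $m>q\mu$ and $\mu\le(q^4-1)/(q-1)$, so $s<2\kappa(\mu)/q$. This gives $s<q$, and $s\le4$ when $q=9$. Now $R\cong[q^4]{:}\Omega_4^\varepsilon(q)$. For $q=3$ this group is generated by $3$-elements. For $q\ge4$ it is perfect, and its simple quotients are $\PSL_2(q)$ or $\PSL_2(q^2)$. So it has no proper subgroup of index at most $s$, and $R\le T_\a$.

Consequently $s$ divides $q-1$. As $N$ is even, $q$ is odd. As $N$ is coprime to $q$, a lift $A$ of the element $a_1$ of Lemma \ref{linear} is a semisimple similarity of $V$. We write $\tau(y)$ for the multiplier of a similarity $y$.

Suppose that $A$ is reducible. We claim that $a_1$ has an orbit on $\BB$ of length at most $t_0=(q^r-1)/(q-1)$. If no irreducible submodule contains a singular point, then all of them have dimension at most $2$, and $|a_1|\le q^2-1<t_0$. Otherwise let $W$ be one that does, of dimension $e<2r$. It is totally singular or nondegenerate. In the first case $e\le r$ and the claim is clear. In the second case, for an eigenvalue $\lambda$ of $A$ on $W$, taking adjoints gives an automorphism $\lambda\mapsto\tau(A)/\lambda$ of $\FF_q(\lambda)$ of order at most $2$. So either $\lambda^2\in\FF_q$, or $e$ is even and $\lambda^{q^{e/2}+1}\in\FF_q$. This proves the claim.

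Since $m>t_0(q^{r-1}-1)$, Lemma \ref{block} gives $N/|a_1|>q^{r-1}-1$. Recall that $n\le q^{r+1}/(q-1)$. If $a=a_1$, then $(2k-1)^2\ge q^{2r-2}\ge2n$. If $a\ne a_1$, then $q\equiv1\pmod8$ and $2k$ exceeds the even number $(q^{r-1}-1)/2$, so $(2k-1)^2>q^{2r-2}/4\ge2n$. Both contradict \eqref{star}.

Hence $A$ is irreducible, and so $|a_1|>2$. By Lemma \ref{linear}(b), $H\le D$, and $n$ divides both $q^r+1$ and $m$. Each eigenspace of a split reflection has dimension $r\ge3$, so contains a singular point. If $r=4$, then $H\ne D$ as $s=1$. So $2n\le q^4+1$ and $k\ge q^2+q+1$, contrary to \eqref{star}. If $r=3$ and $\varepsilon=+$, then $m=(q^2+1)(q^2+q+1)$ and $n\le\gcd(m,q^3+1)=2$, which is false. Therefore $T=\POm_6^-(q)$.

If $s$ is odd, then $s$ divides $(q-1)/2$, and all reflections of $H$ are non-split by Lemma \ref{block}. So $2n$ divides $q^3+1$.

Let $s$ be even. We have $-1\in\Omega_6^-(q)$ exactly when $q\equiv3\pmod4$, and then $|T_B:R|=(q-1)/2$ is odd. So $q\equiv1\pmod4$ and $T=\Omega_6^-(q)$. Put $L=G\cap\PGL(V)$; then $L/T\le\ZZ_2^2$. For a similarity $y$ fixing $\l v\r$, write $v^y=\lambda(y)v$. The formula
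\begin{equation}\label{psi}
\psi(y)=\lambda(y)^2/\tau(y)
\end{equation}
defines a homomorphism $L_B\to\FF_q^*$. Let $S$ have index $s$ in $\FF_q^*$. Then $\lambda(T_\a)=S$, so $\psi(T_\a)$ consists of fourth powers. For $y\in L_\a$ we have $y^2\in T_\a$. As $-1$ is a square, $\psi(y)$ is a square, and hence so is $\tau(y)$. Since $L=TL_\a$, all multipliers in $L$ are squares. A similarity whose square is the scalar $\nu$ has multiplier $\pm\nu$. So all reflections of $H$ are split, and again $2n$ divides $q^3+1$.

It remains to show that $-1\in S$ when $s$ is even. Lift $b$ to an involution $\beta$. Its eigenspaces have dimension $3$ and so are not totally singular. Thus $\beta$ is an isometry of determinant $-1$, and we may identify $T\l b\r$ with $X=\l T,\beta\r$. The map $(\lambda,\det)\colon X_B\to\FF_q^*\times\{\pm1\}$ has kernel $R\le T_\a$. Hence $X_\a$ is the full preimage of $(S\times\{1\})\cup(\gamma S\times\{-1\})$ for some $\gamma$ with $\gamma^2\in S$. Both eigenspaces of $\beta$ contain singular points, so $\beta$ has conjugates in $X_B$ with images $(1,-1)$ and $(-1,-1)$. These lie outside $X_\a$, so $\gamma\notin\pm S$. Thus $\gamma S$ is the unique involution of the cyclic group $\FF_q^*/S$, and it differs from $-S$. Therefore $-1\in S$.

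In all cases $T$ acts as on $\Ome_6(q,s)$ and $k\ge q+1$. Finally, \eqref{star} excludes $q=3$.
\end{proof}

\begin{lemma}\label{psl2}
If $T=\PSL_2(q)$ with $q\ge5$, then part $(1)$, $(2)$ or $(5)${\rm(iii)} of Theorem~$\ref{T1}$ holds.
\end{lemma}

\begin{proof}
We apply Dickson's list to $K=T_\a$. If $K$ lies in a Borel subgroup and $\gcd(|K|,q)>1$, then $K$ fixes a unique point of $\PG(1,q)$. So does $G_\a$, and Lemma \ref{points} applies.

Suppose that $q=q_0^2$ and $K=\PSL_2(q_0)$ or $\PGL_2(q_0)$. As $N$ is even, $K=\PSL_2(q_0)$ and $N=q_0(q+1)$. The normalizer of $K$ in $\PGL_2(q)$ lies in $T$, so $G\cap\PGL_2(q)=T$ and $G/T$ is cyclic. All involutions of $T$ fix points, so $H\cap T=\l a\r$. Lemma \ref{linear}(c) gives $n\le q_0+1$, and then $N>f(n)$.

Otherwise $N\ge q(q-1)/2$, or $K$ is $\A_4$, $\Sy_4$ or $\A_5$. Since $N$ is even and $N\le f(q+1)$, the triple $(q,N,K)$ is one of
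\[
\begin{array}{l}
(5,10,\D_6),\ (7,28,\D_6),\ (13,78,\D_{14});\\
(8,28,\D_{18}),\ (8,36,\D_{14}),\ (7,14,\A_4),\ (17,102,\Sy_4),\ (31,248,\A_5);\\
(9,36,\D_{10}),\ (9,6,\A_5),\ (5,20,\ZZ_3).
\end{array}
\]
In the first row, either $G=T$, or $G=\PGL_2(q)$ and $G_\a=\D_{2(q\pm1)}$. In the second row $|G:T|$ is odd. So in both rows $G_\a$ meets every class of involutions of $G$, which is impossible. For $(9,36,\D_{10})$ we need $n=9$ or $18$, and $\Aut(\A_6)$ has no element of order $9$. The last two triples give (1) and (5)(iii).
\end{proof}

\begin{lemma}\label{alt}
If $T=\A_u$ with $u\ge7$, then part $(1)$ of Theorem~$\ref{T1}$ holds.
\end{lemma}

\begin{proof}
Assume that the action is not the natural one. If $u\le8$, the even indices at most $f(g(u))$ give $(u,N)=(7,42)$, $(8,28)$, $(8,56)$ or $(8,70)$. In the second case $\Ome$ is the set of $2$-subsets, on which every involution has a fixed point. In the others, no element order $n$ of $\Sy_u$ satisfies $2n\mid N$ and $N\le f(n)$.

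For $u\ge9$ we have $f(g(u))<\binom u{\lfloor u/2\rfloor}$. This follows from the listed values when $u\le13$, and from $g(u)\le3^{u/3}$ when $u\ge14$. So Theorem \ref{DM} applies to $T_\a$. If $(u,N)=(9,120)$, then $G=\A_9$ and $n=20$, which is impossible. Every involution fixes a partition into two halves. Hence $\A_{u-t}\le T_\a\le\Sy_{u-t}\times\Sy_t$ with $2\le t<u/2$, and the $t$-subsets form a block system.

By \cite{LW}, $H$ has at least as many orbits on $t$-subsets as on $2$-subsets. Inside an $H$-orbit of length $w$ on $\{1,\dots,u\}$, each orbit on $2$-subsets has length at most $w$. So if $H$ has $j$ orbits on $\{1,\dots,u\}$, then $k\ge(u-j)/2+\binom j2\ge(u-1)/2$. Thus
\[
n>2\lfloor u/2\rfloor(\lfloor u/2\rfloor-1)\ge(u-1)(u-3)/2 .
\]
The first inequality contradicts $n\le g(u)$ if $u\le14$. So $u\ge15$.

An element of prime order in $\l a^2\r\le T$ is not conjugate into $\A_{u-t}$, so moves more than $u-t$ points. By Lemma \ref{cycles}, $n\le2u^{u/(u-t+1)}$. If $t\le5$, then $n<5.4u<(u-1)(u-3)/2$, a contradiction. So $t\ge6$ and $\binom u6\le N<F(2u^2)$, whence $u\le19$. But $f(g(u))\le4200<\binom{15}6$ for $u\le18$, and $f(g(19))=11760<\binom{19}6$.
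\end{proof}

\begin{lemma}\label{exceptional}
The socle $T$ is not an exceptional group of Lie type.
\end{lemma}

\begin{proof}
If $|\Out(T)|$ is odd, then $H\le T$. So for ${}^2B_2(q)$ and ${}^2G_2(q)$ we have $N<F(2q)<2q^2$. For ${}^2G_2(q)$ this contradicts $m(T)=q^3+1$. The group ${}^2B_2(q)$ has one class of involutions, so $|T_\a|$ is odd and $q^2$ divides $N$. Then $N=q^2<m(T)$, again a contradiction.

In the other cases $a^2\in H'$ is inner-diagonal, so $n\le4(q+1)^\ell$ by Lemma \ref{rough}. Then $m(T)>F(n)$ unless $T$ is $G_2(3)$, $G_2(4)$, ${}^3D_4(2)$, ${}^2F_4(2)'$, ${}^3D_4(3)$ or $E_6(2)$. For the first four, $(\mu,m(T))=(18,351)$, $(24,416)$, $(28,819)$ and $(20,1600)$, so $m(T)>f(\mu)$. For ${}^3D_4(3)$ we have $H\le T$, so $N<F(512)<26572=m(T)$. For $E_6(2)$ we have $N<F(2916)<2m(T)$. By \cite{KW}, $T_\a$ is then parabolic, and $N$ is odd.
\end{proof}

\begin{lemma}\label{rest}
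If $T$ is as in Proposition~$\ref{list}$, then part $(3)$, $(4)$ or $(5)${\rm(ii)} of Theorem~$\ref{T1}$ holds.
\end{lemma}

\begin{proof}
Let $\BB$ be a system of maximal proper blocks. Then $G$ is faithful and primitive on $\BB$, and Proposition \ref{list} applies. Cases (A) and (B) are settled by Lemmas \ref{points} and \ref{quadric}.

In case (C) we have $s=1$, and $q$ is odd since $N$ is even. We show that every involution has a fixed point. An involutory collineation fixes the line joining any moved point to its image. In a plane it also fixes a flag, and a polarity fixes the flag determined by an absolute point. In the unitary and orthogonal cases, a linear involution has an eigenspace of dimension at least $2$ or $3$ respectively, which contains an isotropic or singular point. Any other involution fixes a Baer subgeometry pointwise. There the condition to be isotropic or singular is one quadratic equation in three variables, or two in five variables, and the Chevalley--Warning theorem gives a solution. So (C) does not occur.

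In case (D), $f(\mu)=44,48,84,138,138$ for the five groups. For $\M_{11}$, the degree is not divisible by $16$, so $T_\a$ meets the unique class of involutions. For the other groups $T_B$ has no proper subgroup of index at most $f(\mu)/m$, so $s=1$ and $N\in\{12,22,24\}$. Then $k\le2$. If $N=22$, then $n=11$, and $G=\M_{22}.2$ since $\M_{22}$ contains no $\D_{22}$. This gives (4) or (5)(ii).

We are left with Table \ref{tab}. In most rows $G$ has no element of the required order $n$. For $\PSL_4(q)$, the order of $a^2\in\PGL_4(q)$ would be divisible both by the characteristic and by a primitive prime divisor of $q^3-1$. But an element of the latter order has centralizer of order $q^3-1$. Elements of order $31$ in $\Sp_{10}(2)$, or $63$ in $\Sp_{12}(2)$, have distinct eigenvalues and so have centralizers of odd order. For $\POm_8^+(3)$, the quotient $G/T$ is a $2$-group and $T$ has no element of order $27$ or $45$. The element orders in \cite{Atlas} dispose of all the other entries except the following three.

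(a) $T=\Sp_6(2)$ with $N=28$ or $36$, or $T=\PSU_4(2)$ with $N=36$. Here $G\le\Sp_6(2)$, and the permutation characters of degrees $28$ and $36$ are positive on all involutions.

(b) $T=\PSL_3(4)$, $N=56$ and $n=14$. Then $a^7$ is a field automorphism. The group $T\l a^7\r$ has one class of involutions outside $T$, and its point stabilizer $\Sy_6$ meets this class.

(c) $T=\Sp_4(4)$, $\Omega_8^+(2)$ or $\Sp_8(2)$, with $m=120$, $s\le2$ and $n\in\{20,30\}$. Here $G\le\Sp_8(2)$ acts on $\BB$ as on the elliptic quadratic forms. By Lemma \ref{block}, $x=a^{n/5}$ fixes no such form. An element of order $5$ with nonzero fixed space in $\FF_2^8$ fixes forms of both types. So $x$ fixes no nonzero vector, and its centralizer is $\mathrm{GU}_2(4)\cong\ZZ_5\times\A_5$. This has no element of order $20$ or $30$.

Each case is contradictory, and the lemma follows.
\end{proof}

Lemmas \ref{affine}--\ref{rest} establish the list in Theorem \ref{T1}. Its final assertion is proved in Example \ref{sharp}.

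\section{Examples of groups and graphs}

For odd $q$, let $D^+$ and $D^-$ be the subgroups of $D$ generated by the split and the non-split reflections. Both are dihedral of order $Q+1$, and $D^-$ is semiregular on projective points. Throughout, $s$ divides $(q-1)/2$ and $S$ has index $s$ in $\FF_q^*$.

\begin{example}
Let $q\ge5$ and $T=\PSL_2(q)$. If $(q-1)/(2s)$ is odd, the point stabilizers of $T$ on $\Ome_2(q,s)$ have order coprime to $q+1$. So $\D_{q+1}<T$ is $s$-regular. If $s$ is odd, let $\PGL_2(q)$ act on the cosets of $[q]{:}\ZZ_{(q-1)/s}$. Then $T$ acts as on $\Ome_2(q,s)$, and $D^-$ is $s$-regular. The cases $s=1$ and $s=2$ are those of \cite{Li} and \cite{PYZ}.
\end{example}

\begin{example}
Equip $V=\FF_{q^6}$ with the nondegenerate quadratic form $\mathrm{Tr}_{\FF_{q^3}/\FF_q}(x^{q^3+1})$. It has $(q+1)(q^3+1)$ singular points, so is elliptic. The elements of $D$ are induced by similarities.

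If $s$ is odd, let $G$ be the projective similarity group. Let $G_\a$ consist of the elements $y$ fixing a given singular point with $\psi(y)\in S$, where $\psi$ is as in \eqref{psi}. Since the squares cover $\FF_q^*/S$, the socle is transitive, and it acts as on $\Ome_6(q,s)$. The group $H=D^-$ is semiregular.

If $s$ is even, let $\beta\colon x\mapsto x^{q^3}$ and $G=\l\Omega_6^-(q),\beta\r$. Choose $\gamma\notin S$ with $\gamma^2\in S$. Let $y\in G$ act on $\Ome_6(q,s)$ by $Sv\mapsto Sv^y$ if $\det y=1$, and by $Sv\mapsto S\gamma v^y$ if $\det y=-1$. As $\gamma\notin\pm S$, the involution $\beta$ has no fixed point. Let $a$ be multiplication by an element of order $(q^3+1)/2$. This is an isometry of odd order, so lies in $\Omega_6^-(q)$. The reflections of $H=\l a,\beta\r\cong D^+$ are all conjugate, and nontrivial rotations fix no projective point. So $H$ is semiregular.

In both cases $G$ is quasiprimitive, $|H|=q^3+1$ and $k=s(q+1)$. For fixed $s$, the inequality $|H|>4k(k-1)$ holds once $q$ is large. For $s=1$ it holds for all odd $q\ge5$, starting with degree $756$, $|H|=126$ and $k=6$.
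\end{example}

\begin{example}\label{sharp}
Let $q\equiv3\pmod4$ with $q\ge7$, and let $s=(q-1)/2$, which is odd. Put $L=\PGL_2(q)$ and $T=\PSL_2(q)$. Let $P=\AGL_1(q)<L$, and let $\chi\colon P\to\FF_q^*/\{\pm1\}$ send $z\mapsto\lambda z+\nu$ to $\pm\lambda$. Let $G=L\wr\Sy_2$ act on the cosets of
\[
G_\a=\{(x_1,x_2)\in P\times P:\chi(x_1)=\chi(x_2)\}{:}\Sy_2 .
\]
The degree is $s(q+1)^2$, and $\PG(1,q)^2$ is a block system. As $\chi$ is surjective on $P\cap T$, the unique minimal normal subgroup $T^2$ is transitive. So $G$ is quasiprimitive.

Choose $x\in L$ of order $q+1$ and an involution $b_1\in L$ inverting it. Let $y\colon z\mapsto\lambda z$ have order $s$, and let $b_2\colon z\mapsto-1/z$. Then $y,b_2\in T$. Put $a=(x,y)$ and $b=(b_1,b_2)$. As $\gcd(s,q+1)=1$, the group $H=\l a,b\r$ is dihedral of order $2s(q+1)=q^2-1$.

We check that no element of prime order in $H$ fixes a point. An element $(x^i,1)\ne1$ fixes no block. Nor does a reflection, since its second coordinate is an involution of $T$ and $q\equiv3\pmod4$. A conjugate of $(1,y^i)\ne1$ lying in $P\times P$ has one trivial coordinate and one coordinate outside $\ker\chi$, so is not in $G_\a$. Hence $H$ is $k$-regular with $k=(q+1)/2$, and $|H|=4k(k-1)$.
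\end{example}

\begin{example}\label{graphs}
Let $d\in\{2,6\}$. Let $(\ ,\ )$ be the determinant form if $d=2$, and the bilinear form of the elliptic quadric if $d=6$. Let $\Lambda$ be a nonempty union of cosets of $S$ in $\FF_q^*$; for $d=6$ we also allow $\Lambda=\{0\}$. The graph $\GG_d(q,s,\Lambda)$ has vertex set $\Ome_d(q,s)$, and $Sv$ is adjacent to $Sw$ when $v,w$ are linearly independent and $(v,w)\in\Lambda$. Adjacency is symmetric since $-1\in S$.

The graphs $\GG_2(q,s,S)$ are Mathon's covers of complete graphs \cite[Section 12.5]{BCN}, and $\GG_2(q,2,S)$ is the graph $\GG_{(2,q)}$ of \cite{PYZ}. The graph $\GG_6(q,1,\{0\})$ is the collinearity graph of the generalized quadrangle $Q^-(5,q)$, and $\GG_6(q,1,\FF_q^*)$ is its complement.
\end{example}

\section{Proof of Theorem \ref{T2}}

As $k\ge3$, part (1), (2) or (3) of Theorem \ref{T1} holds. In part (1), $G$ is $2$-transitive and $\Ga$ is complete. Otherwise identify the vertex set with $\Ome_d(q,s)$, where $d\in\{2,6\}$.

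By the proofs of Lemmas \ref{points} and \ref{quadric}, $G$ preserves the partition of the vertices according to the projective points they span, and it preserves orthogonality of these points. Hence $G$ preserves each of three kinds of pairs $(Sv,Sw)$: those with $v,w$ dependent, those with $v,w$ independent and orthogonal, and those with $(v,w)\ne0$. All arcs of $\Ga$ are of one kind, and it is not the first because $\Ga$ is connected.

The socle $T$ is transitive on the pairs of the second kind, which exist only for $d=6$. For each $\lambda\in\FF_q^*$ it is also transitive on the pairs with $(v,w)\in\lambda S$. This is immediate for $d=2$. For $d=6$ it follows from Witt's lemma, since $\l v,w\r^\perp$ contains a nondegenerate $2$-space, whose isometries realize all determinants and spinor norms. The arc set is $T$-invariant, so $\Ga=\GG_d(q,s,\Lambda)$, where $\Lambda$ is the set of values of $(v,w)$ on arcs. \qed

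\begin{thebibliography}{99}

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{BF} N. P. Byott and F. Ferri, On the number of quaternion and dihedral braces and Hopf--Galois structures, arXiv:2402.12547.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{DGJ} A. Devillers, M. Giudici and W. Jin, Arc-transitive bicirculants, \emph{J. London Math. Soc.} 105 (2022), 1--23.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{GMPS15} S. Guest, J. Morris, C. E. Praeger and P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7665--7694.

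\bibitem{GMPS16} S. Guest, J. Morris, C. E. Praeger and P. Spiga, Finite primitive permutation groups containing a permutation having at most four cycles, \emph{J. Algebra} 454 (2016), 233--251.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem{KW} P. B. Kleidman and R. A. Wilson, The maximal subgroups of $E_6(2)$ and $\Aut(E_6(2))$, \emph{Proc. London Math. Soc.} 60 (1990), 266--294.

\bibitem{Li} C. H. Li, Finite edge-transitive Cayley graphs and rotary Cayley maps, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4605--4635.

\bibitem{LPX} C. H. Li, J. Pan and B. Xia, Finite quasiprimitive permutation groups with a metacyclic transitive subgroup, \emph{J. Algebra} (2021).

\bibitem{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, \emph{Math. Z.} 90 (1965), 393--403.

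\bibitem{Mu} P. M\"uller, Permutation groups with a cyclic two-orbits subgroup and monodromy groups of Laurent polynomials, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013), 369--438.

\bibitem{PYZ} J. Pan, F.-G. Yin and J.-X. Zhou, Quasiprimitive groups with a biregular dihedral subgroup, and arc-transitive bidihedrants, arXiv:2308.15694.

\bibitem{Pr} C. E. Praeger, An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to 2-arc transitive graphs, \emph{J. London Math. Soc.} 47 (1993), 227--239.

\bibitem{SLZ} S. J. Song, C. H. Li and H. Zhang, Finite permutation groups with a regular dihedral subgroup, and edge-transitive dihedrants, \emph{J. Algebra} 399 (2014), 948--959.

\bibitem{Te} D. M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, \emph{J. Algebra} 177 (1995), 34--76.

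\bibitem{W} H. Wielandt, Zur Theorie der einfach transitiven Permutationsgruppen II, \emph{Math. Z.} 52 (1950), 384--393.

\end{thebibliography}

\end{document}
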